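\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hull}{\mathop{\mathrm{CH}}}

\title{Almost No Lattice Triangulation Is Regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, whenever $m,n\ge3$, only an $e^{-\Omega(mn)}$ fraction of the triangulations of an $m\times n$ grid are regular. More generally, in a convex lattice polygon of large lattice width, all but an exponentially small fraction of the triangulations contain linearly many affine copies of any prescribed finite pattern. It follows that a typical lattice triangulation is linearly many flips away from the nearest regular one.
\end{abstract}

\section{Introduction}

A \emph{lattice triangulation} cuts a convex polygon with integer vertices into triangles, using every integer point of the polygon as a vertex. It is \emph{regular} if it is the projection of the lower boundary of a three-dimensional convex polytope. Regular triangulations are vertices of the secondary polytope~\cite{GKZ}, and they are the input to Viro's construction of real algebraic curves~\cite{Viro}. Edge flips, however, move freely between regular and non-regular triangulations, and it is natural to ask which kind is typical.

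The number of triangulations of an $m\times n$ grid is known only roughly. Anclin~\cite{Anclin} bounded it by $8^{mn}$, and Matou\v{s}ek, Valtr, and Welzl~\cite{MVW} lowered the base to $6.86$. Kaibel and Ziegler~\cite{KZ} gave a lower bound with base $4.15$, and Orevkov~\cite{Orevkov} determined the growth rates of strips of width two and three. The question of how many of these triangulations are regular goes back to Kaibel and Ziegler; see also~\cite{CMSS,DRS}. They showed that all are regular when $\min(m,n)\le2$ and that this fails for the $3\times3$ grid. Their experiments indicate that regularity becomes rare in large grids. We know of no previous proof even that the proportion of regular triangulations tends to zero.

Since a few suitably placed triangles already prevent regularity, one would like to show that such a configuration usually occurs. For self-avoiding walks and lattice clusters, statements of this kind are the \emph{pattern theorems} of Kesten~\cite{Kesten} and Madras~\cite{Madras}. Their proofs insert the pattern in many places, each time by a bounded change. A lattice triangulation, though, may consist of long thin triangles that admit no useful bounded change. Edge lengths can be controlled when long edges are penalized~\cite{CMSS,Stauffer}, but those methods do not reach the uniform distribution.

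In this paper we prove a pattern theorem without controlling edge lengths. One step uses a fact from Eppstein's description of flips in point sets with no empty pentagon, a class that includes convex subsets of the lattice~\cite{Epp}. The diagonals of such a set form a forest, a flip takes one step in one tree, and every triangulation uses exactly one diagonal from each tree. In the lattice, this last fact is an elementary statement about midpoints. We use it to understand where flips are impossible. An edge that is far from flippable leaves only one available diagonal in the next tree along its line, so such edges form long straight walls. Between the walls there is either room to insert a pattern or only a narrow strip, and narrow strips have too few triangulations to matter.

\section{New results}

We prove the following.
\begin{itemize}
\item Every triangulation of a large lattice polygon either has linearly many disjoint places where a given pattern can be inserted by a bounded change, or is almost entirely filled by long trapezoids of bounded width (Theorem~\ref{thm:dichotomy}).
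\item The exponential growth rate of the number of triangulations of a strip is never maximized at a finite width (Theorem~\ref{thm:strict}).
\item In a polygon of area $A$ and large lattice width, all but an $e^{-\Omega(A)}$ fraction of the triangulations contain $\Omega(A)$ copies of any fixed pattern (Theorem~\ref{thm:pattern}).
\item For all $m,n\ge3$, the proportion of regular triangulations of the $m\times n$ grid is $e^{-\Omega(mn)}$ (Theorem~\ref{thm:regular}). The range of $m$ and $n$ is best possible, and so is the order of the exponent.
\end{itemize}

One step is a compactness argument, so the constants are not explicit. The only numerical input is Orevkov's computation of growth rates, and it is needed only for grids of bounded width.

\section{Geometric definitions}

A \emph{lattice polygon} is a convex polygon of positive area with vertices in $\Z^2$. We write $P$ for such a polygon and $A$ for its area. A \emph{diagonal} is a segment that joins two lattice points and contains no third. A \emph{triangulation} of $P$ is a maximal non-crossing set of diagonals in $P$, so any non-crossing set extends to one. It has at most $2A+2$ vertices. Its bounded faces are $2A$ \emph{unimodular} triangles, each of area $1/2$, and we often identify it with this set of triangles. Let $f(P)$ be the number of triangulations of $P$, and write $f(m,n)$ when $P=[0,n]\times[0,m]$.

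A \emph{unimodular map} is an affine map that permutes $\Z^2$. The \emph{lattice length} of a segment with lattice endpoints is the number of diagonals along it. We use the following shapes.
\begin{itemize}
\item A \emph{strip of width $v$} is a unimodular image of $\{0\le y\le v\}$, where $v$ is a positive integer. The \emph{lattice width} of $P$ is the least width of a strip containing it.
\item A \emph{cut} of such a strip is a segment of lattice length $v$ joining lattice points on its two boundary lines.
\item A \emph{trapezoid of width $v$} is the part of the strip between two cuts with disjoint relative interiors, called its \emph{legs}. It may be a triangle. It is in \emph{normal position} if its vertices are $(0,0)$, $(\ell_0,0)$, $(\ell_1,v)$, $(0,v)$, with $\ell_0,\ell_1\ge0$ and $\ell_0\equiv\ell_1\pmod v$.
\item $\Delta(w,M)$ is the triangle with vertices $(0,0)$, $(M,0)$, $(0,w)$.
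\end{itemize}

A \emph{pattern} $\Pi$ is a finite nonempty set of unimodular triangles with disjoint interiors. After a translation, it extends to a triangulation of some $\Delta(w,M)$ with $w\ge2$. A \emph{copy} of $\Pi$ in a triangulation $\sigma$ is a unimodular map taking every triangle of $\Pi$ to a triangle of $\sigma$. Each triangle of $\sigma$ is used by at most $6|\Pi|$ copies.

A set of triangles is \emph{connected} if it is connected through shared edges. Each triangle of $\sigma$ lies in $O_k(1)$ connected sets of at most $k$ triangles. Hence any family of such sets has a pairwise disjoint subfamily containing an $\Omega_k(1)$ fraction of them.

We need three classical facts.
\begin{itemize}
\item There is a constant $c$ such that any $k$ lattice points span at most $c^k$ non-crossing sets of diagonals~\cite{ACNS}. Collinearities are harmless here, because a small perturbation creates no crossings among diagonals.
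\item A lattice polygon of area $A$ has $O(A^{1/3})$ sides~\cite{Andrews}.
\item A random walk in $\Z^2$ whose steps have mean zero and finite variance returns to its start with probability one~\cite{CF}.
\end{itemize}

Since $f(v,n+n')\ge f(v,n)f(v,n')$, the growth rate
\[
\beta_v=\lim_{n\to\infty} f(v,n)^{1/(vn)}=\sup_n f(v,n)^{1/(vn)}
\]
exists. It is finite, and it is at least $\beta_1=4$. The \emph{size} of a triangulated trapezoid is its number of triangles. Let $T_v(z)$ be the sum of $z^{\text{size}}$ over all triangulated trapezoids of width $v$ in normal position.

\begin{lemma}\label{lem:trap}
A trapezoid of width $v$ and area $A$ has at most $\beta_v^A$ triangulations. The radius of convergence of $T_v$ is $z_v=\beta_v^{-1/2}$.
\end{lemma}

\begin{proof}
A trapezoid $Q$ in normal position and its half-turn about the midpoint of its right leg form a rectangle. Thus $f(Q)^2\le f(v,\ell_0+\ell_1)\le\beta_v^{2A}$. There are at most $s+1$ trapezoids in normal position whose triangulations have size $s$, and the rectangles are among the trapezoids. This gives the radius.
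\end{proof}

\section{Two patterns that are not regular}

A triangulation is regular when the lattice points of $P$ can be given heights $\omega$ with the following property: for each triangle, the affine function that agrees with $\omega$ on its vertices is strictly less than $\omega$ at every other lattice point of $P$.

The familiar obstruction is a whirlpool~\cite{DRS,KZ}. Let $a_0,\dots,a_3$ be $(0,0)$, $(3,0)$, $(3,3)$, $(0,3)$, and let $b_0,\dots,b_3$ be $(1,1)$, $(2,1)$, $(2,2)$, $(1,2)$. If all four triangles $a_ib_ib_{i+1}$ are present, with indices modulo four, then regularity requires
\[
\omega(a_{i+1})>\omega(a_i)+3\bigl(\omega(b_{i+1})-\omega(b_i)\bigr).
\]
These inequalities sum to $0>0$. So every $m\times n$ grid with $m,n\ge3$ has a non-regular triangulation. We also need an obstruction that uses only one point of its top row.

\begin{lemma}\label{lem:obstruction}
The four triangles
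\begin{align*}
t_1&=(0,0)(1,1)(1,2), & t_2&=(9,0)(1,1)(2,1),\\
t_3&=(0,3)(2,2)(5,1), & t_4&=(2,2)(4,1)(5,1)
\end{align*}
form a pattern in $\Delta(3,9)$. No regular triangulation contains a copy of it.
\end{lemma}

\begin{proof}
The triangles are unimodular, and each pair is separated by one of the lines $x=1$, $y=1$, and $x+3y=8$. Regularity is affine invariant, so suppose a regular triangulation contains these very triangles. Write $\omega_{xy}$ for $\omega(x,y)$. The triangles $t_1,t_2,t_3$ give
\begin{align*}
\omega_{03}&>\omega_{00}+3(\omega_{12}-\omega_{11}),\\
\omega_{00}&>\omega_{90}-9(\omega_{21}-\omega_{11}),\\
\omega_{90}&>\omega_{03}+3(\omega_{51}-\omega_{22}).
\end{align*}
Adding these and dividing by three,
\[
\omega_{11}+3(\omega_{21}-\omega_{11})>\omega_{12}-\omega_{22}+\omega_{51}.
\]
But $t_2$ shows that the left side is less than $\omega_{41}$, and $t_4$ shows that the right side is greater than $\omega_{41}$.
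\end{proof}

\section{Edges that are far from flippable}

In the lattice, each tree of Eppstein's forest consists of the diagonals with a given midpoint. His lemma that a triangulation contains one diagonal from each tree~\cite[Lemma~5]{Epp} then takes the following form, also used in~\cite{Anclin,CMSS}.

\begin{lemma}\label{lem:one}
In a triangulation of $P$, each point of $P\cap(\frac12\Z^2\setminus\Z^2)$ is the midpoint of exactly one edge.
\end{lemma}

\begin{proof}
The point lies in some triangle. The only points of $\frac12\Z^2$ in a unimodular triangle are its vertices and the midpoints of its edges. Two edges with the same midpoint would cross.
\end{proof}

Let $pq$ be an interior edge, and let $p'$ and $q'$ be the remaining vertices of its two triangles. As both triangles are unimodular,
\[
p'+q'-p-q=j(q-p)
\]
for an integer $j$. Name the endpoints so that $j\ge0$, and call $j$ the \emph{offset} of the edge. The edge can be flipped exactly when $j=0$. When $j>0$ we call $p$ its \emph{tail} and $q$ its \emph{head}. These notions are preserved by unimodular maps.

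\begin{lemma}\label{lem:successor}
Let $pq$ have tail $p$, head $q$, and offset $j\ge3$. Then $q$ is interior to $P$, and no line other than $pq$ contains two edges at $q$. Moreover, the segment from $q$ to $2q-p$ is an interior edge, with tail $q$ and offset at least $j-2$.
\end{lemma}

\begin{proof}
Choose coordinates with $p=(0,0)$, $q=(1,0)$, $p'=(a,1)$, and $q'=(b,-1)$, so that $a+b=j+1\ge4$. The two triangles cover an angle greater than $\pi$ at $q$. Thus $q$ is interior to $P$, and all edges at $q$ other than $qp$ lie in a cone of angle less than $\pi$. This proves the first assertion.

The point $(3/2,0)$ is interior to the triangle $pp'q'$. By Lemma~\ref{lem:one} it is the midpoint of an interior edge. If that edge is not horizontal, it meets the lines $y=1$ and $y=-1$ in points whose $x$-coordinates sum to three. It crosses neither $qp'$ nor $qq'$, so these coordinates are at least $a$ and $b$, a contradiction. The edge therefore joins $(1,0)$ to $(2,0)$. Its triangles have third vertices $(a',1)$ and $(b',-1)$ with $a'\ge a$ and $b'\ge b$. Hence its tail is $q$ and its offset is $a'+b'-3\ge j-2$.
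\end{proof}

We call this new edge the \emph{successor} of $pq$. A successor determines its own tail, so different edges have different successors.

\section{Sites and trapezoids}

Fix $w\ge2$ and $M\ge1$, and let $\Delta=\Delta(w,M)$. An \emph{$r$-site} of a triangulation is a connected set of at most $r$ triangles whose union contains a unimodular image of $\Delta$. A triangulation of $P$ is \emph{$\varepsilon$-thin} if $P$ contains at most $\varepsilon A$ trapezoids of width less than $w$, with disjoint interiors, such that all but at most $\varepsilon A$ of its triangles lie inside these trapezoids.

Our goal is to show that a triangulation with few sites is thin. For the next four lemmas, fix a sequence of triangulations $\sigma_i$ of polygons with areas $A_i\to\infty$. Assume that, for each fixed $r$, $\sigma_i$ has $o(A_i)$ $r$-sites. We pass to subsequences freely.

Let $e_{i,k}$ be the number of edges of offset $k$ in $\sigma_i$. We may assume that $e_{i,k}/A_i$ converges to a limit $\pi_k$ for every $k$; then $\sum_k\pi_k$ is finite. Choose integers $J_i\ge3$ tending to infinity so slowly that
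\begin{equation}\label{eq:tight}
\sum_{k\le J_i}\bigl|e_{i,k}/A_i-\pi_k\bigr|\longrightarrow0 .
\end{equation}
A \emph{wall} of $\sigma_i$ is a boundary edge or an edge of offset greater than $J_i$. The interior walls split into maximal chains of successors. We call these chains, and also the sides of the polygon, \emph{runs}.

\begin{lemma}\label{lem:runs}
There are $o(A_i)$ runs, and at most one run passes through any vertex without ending there. Consequently, for any set $Z$ of vertices, at most $2|Z|+o(A_i)$ walls have an endpoint in $Z$.
\end{lemma}

\begin{proof}
The polygon has $o(A_i)$ sides. The successor of the last edge of an interior run is not a wall, so by Lemma~\ref{lem:successor} its offset is $J_i-1$ or $J_i$. By~\eqref{eq:tight} there are $o(A_i)$ such edges, and different runs give different ones.

A vertex through which an interior run passes is the head of a wall, so Lemma~\ref{lem:successor} excludes any other run through it. Finally, a wall at a vertex of $Z$ either belongs to the run through that vertex or is the first or last edge of a run.
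\end{proof}

We next take a local limit, in the manner of Benjamini and Schramm~\cite{BS}. Call two triangles \emph{neighbors} if they share an edge that is not a wall. Let $B_r(t)$ be the set of triangles within $r$ steps of $t$ under this relation, so that $|B_r(t)|\le3\cdot2^r$. Choose a triangle $t_i$ of $\sigma_i$ uniformly at random. For any set of at most $\eta A_i$ triangles, the probability that $B_r(t_i)$ meets the set is $O_r(\eta)$. We use this observation repeatedly.

Apply a unimodular map taking $t_i$ to a fixed triangle. A triangle and the offset of one of its edges leave at most two possibilities for the neighbor across that edge. Hence, by~\eqref{eq:tight}, for each $r$ and $\eta>0$ there is a finite list of configurations that includes $B_r(t_i)$, with its walls marked, with probability at least $1-\eta$ for all large $i$. Along a subsequence, these balls therefore converge in distribution for every $r$.

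The limits are consistent. They are the balls around a root triangle in a random set $U$ of unimodular triangles with disjoint interiors and marked walls. The set $U$ is connected under the neighbor relation, and each of its edges that is not a wall lies in two of its triangles. The probability of any event determined by a ball converges to its probability in $U$. Write $|U|$ for the union of the triangles of $U$.

A \emph{fan} of $U$ is a maximal sequence of triangles around a common vertex in which consecutive triangles are neighbors.

\begin{lemma}\label{lem:fans}
Almost surely, every fan of $U$ is of one of three types:
\begin{enumerate}
\item It is finite and surrounds its vertex.
\item It is finite, has angle $\pi$, and is bounded by two walls.
\item It is infinite in both directions, and each finite part of it has angle less than $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:runs}, only $o(A_i)$ walls touch an endpoint of a run. So almost surely, a finite fan that does not close up is bounded by two consecutive walls of one run, and is of the second type.

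For any $D$, $\sigma_i$ has $O(A_i/D)$ vertices of degree at least $D$, and these touch $O(A_i/D)+o(A_i)$ walls. At any vertex, at most $2k$ sequences of $k$ consecutive triangles have total angle at least $\pi$, since the angles of all such sequences sum to at most $2\pi k$. Having angle at least $\pi$ is affine invariant. Thus the limiting probability that $B_r(t_i)$ contains a wall, or such a sequence, at a vertex of degree at least $D$ is $O_{r,k}(1/D)$. Letting $D\to\infty$ shows that almost surely every infinite fan is of the third type.
\end{proof}

\begin{lemma}\label{lem:convex}
Almost surely, $|U|$ is convex and unbounded, and every polygon in $|U|$ is covered by a finite connected subset of $U$. The line through any wall consists of walls of $U$, and $U$ lies on one side of it.
\end{lemma}

\begin{proof}
At both ends of a wall, the fan is of the second type and supplies the next wall along the line. So the whole line consists of walls, and no chain of neighbors can cross it. A finite $U$ would have a wall, so $U$ is infinite and $|U|$ is unbounded.

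Next consider an infinite fan at a vertex $o$. The rays from $o$ through its triangles, with $o$ removed, form an open convex cone $C$. We claim that $|U|\subset C\cup\{o\}$. Toward either end of the fan, its edges grow without bound in length and approach a boundary ray of $C$. Suppose a triangle of $U$ had an interior point in $C$ and a point outside $C\cup\{o\}$. Its interior would then contain a segment in $C$ ending on a boundary ray away from $o$. All sufficiently late edges of the fan would cross this segment, which is impossible. So a triangle whose interior meets $C$ lies in $C\cup\{o\}$, and the interiors of its neighbors then meet $C$ as well. The claim follows. In particular, every triangle of $U$ at $o$ belongs to this fan.

Now let $W$ be a finite subset of $U$ that is connected under the neighbor relation, and let $K=\hull W$. Every triangle of $U$ that meets the interior of $K$ has a vertex in $K$. Otherwise one of its edges would pass through the interior of $K$ with both endpoints outside $K$. That edge would separate vertices of $W$ from each other within $K$, so it would cross an edge of $W$ or contain a vertex of $W$.

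The polygon $K$ has finitely many lattice points. A lattice point with no infinite fan is a vertex of finitely many triangles of $U$. If a point $o$ has an infinite fan, then by the claim $K$ lies in the cone of a finite part of that fan, and only that part can meet the interior of $K$. Hence finitely many triangles of $U$ meet the interior of $K$. No wall meets the interior of $K$, so each edge that does has a triangle of $U$ on both sides. These triangles therefore cover $K$ and are connected. Every finite set of points of $|U|$ lies in some such $K$, which completes the proof.
\end{proof}

\begin{lemma}\label{lem:strip}
Almost surely, $U$ lies in a strip $S$ of width less than $w$, touches both boundary lines of $S$, and has all its walls on those lines. Furthermore, some cut of $S$ has its relative interior in the interior of the union of finitely many triangles of $U$.
\end{lemma}

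\begin{proof}
We first show that almost surely $U$ has at most one infinite fan. In $\sigma_i$, consider the connected sets of at most $k$ triangles whose union contains a segment joining two vertices of degree at least $D$. Choose a pairwise disjoint subfamily containing an $\Omega_k(1)$ fraction of them, and join the two vertices of each by a curve through the interior of its union. The curves do not cross. No pair of vertices is joined more than twice, because a generic point of the segment between them lies in at most two triangles. By planarity there are $O(A_i/D)$ curves, and hence $O_k(A_i/D)$ sets in all. By Lemma~\ref{lem:convex}, two infinite fans in $U$ would give one such set that works for every $D$. So this event has probability zero.

Similarly, since $\sigma_i$ has $o(A_i)$ $r$-sites for every $r$, Lemma~\ref{lem:convex} shows that almost surely $|U|$ contains no unimodular image of $\Delta$.

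As $|U|$ is convex and unbounded, there is a direction $u$ such that the ray in direction $u$ from any interior point stays in the interior. Suppose $u$ has irrational slope. Consecutive continued-fraction convergents give lattice bases with arbitrarily small components transverse to $u$, and hence images of $\Delta$ that are arbitrarily thin in that direction. By Kronecker's theorem, lattice points occur arbitrarily far along an interior ray and arbitrarily close to it. So a lattice translate of one of these images fits in $|U|$, a contradiction.

We may therefore take $u=(1,0)$. The $y$-coordinates of $|U|$ form an interval $I$ whose finite endpoints are integers attained by vertices. Each integer row strictly inside $I$ contains a ray of lattice points of $|U|$. At a vertex on an extreme row, the fan is either infinite or of the second type, and in the latter case the entire row consists of walls. So at most one extreme row fails to lie in $|U|$.

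If $I$ had length at least $w$, there would be two rows at distance $w$, one containing a ray of lattice points of $|U|$ and the other containing a lattice point $o$ of $|U|$. Choose a lattice point on the ray whose $x$-coordinate is congruent to that of $o$ modulo $w$. This point, the next $M$ lattice points on the ray, and $o$ span an image of $\Delta$, a contradiction.

Thus $U$ spans a strip of width less than $w$. Its walls lie on the boundary lines by Lemma~\ref{lem:convex}. One boundary line lies in $|U|$, and the other contains a vertex $o$. Any cut ending at $o$ has its relative interior inside a triangle with apex $o$ and base on the first line. That triangle is finitely covered, by Lemma~\ref{lem:convex}.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
For every $\varepsilon>0$ there is an integer $r$ such that every triangulation of a lattice polygon of area $A\ge r$ is $\varepsilon$-thin or has at least $A/r$ pairwise disjoint $r$-sites.
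\end{theorem}

\begin{proof}
Otherwise, for each $i$ there is a triangulation $\sigma_i$ of area $A_i\ge i$ that is not $\varepsilon$-thin and has no $A_i/i$ pairwise disjoint $i$-sites. For each fixed $r$ it has $o(A_i)$ $r$-sites, so the preceding lemmas apply. We show that $\sigma_i$ is $\varepsilon$-thin for large $i$ in our subsequence.

By Lemma~\ref{lem:strip} we can choose $r$ so that, with probability at least $1-\varepsilon/8$, the interior of the union of the $r$-ball around the root of $U$ contains the relative interior of a cut of its strip. Put
\[
\rho=3\cdot2^r,\qquad L=\lceil16\rho/\varepsilon\rceil,\qquad \eta=\varepsilon/(72L\rho^2).
\]
Given an integer $R$, call a triangle $t$ \emph{tame} if there is a strip $S(t)$ of width less than $w$ such that:
\begin{itemize}
\item $B_{R+1}(t)$ lies in $S(t)$;
\item $B_R(t)$ has more than $2w^2$ triangles and touches both boundary lines of $S(t)$;
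\item every wall of $t$ lies on one of those lines.
\end{itemize}
Two non-parallel strips of width at most $w$ overlap in area at most $w^2$. It follows that $S(t)$ is unique. If $t$ and $t'$ are tame neighbors, then $B_R(t)\subset S(t')$ and $B_R(t')\subset S(t)$, so $S(t)=S(t')$.

Call $t$ \emph{good} if every triangle of $B_r(t)$ is tame and the interior of the union of $B_r(t)$ contains the relative interior of a cut of $S(t)$. Such a cut is a \emph{gate} of $S(t)$. Its relative interior meets at most $\rho$ triangles, all tame and all with this strip. By Lemma~\ref{lem:strip}, we can fix $R$ and then a large $i$ so that, writing $A=A_i$, at most $\eta A$ triangles are not tame and at most $\varepsilon A/2$ are not good.

For a strip $S$, let $Q_S$ be the union of the tame triangles $t$ with $S(t)=S$. Call a boundary edge of $Q_S$ a \emph{port} of $S$ if it does not lie on a boundary line of $S$. A port is not a wall, so its other triangle is not tame. There are thus at most $3\eta A$ ports in all. No port meets the relative interior of a gate, and every nonempty $Q_S$ has a port.

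For each $S$ that has a gate, select a maximal set of its gates with disjoint relative interiors. They divide $S$ into \emph{slices}, two of which are unbounded. We claim that at most $2\rho^2$ good triangles with strip $S$ overlap any one slice. If $t$ is such a triangle, then by maximality its gate meets the relative interior of a selected gate. The interior of the union of $B_r(t)$ is connected and lies in $S$, so it must meet a selected gate that bounds the slice. Hence $t$ is within $r$ steps of one of at most $2\rho$ triangles, as claimed.

Group the slices from left to right. The first unbounded slice forms a group by itself. Then come groups of $L$ bounded slices, and then a last group of at most $L$ slices that includes the other unbounded one. Reject the first group, the last group, and every group whose interior meets a port of $S$. Over all strips, at most $9\eta A$ groups are rejected. They overlap at most $18L\rho^2\eta A=\varepsilon A/4$ good triangles of their own strips.

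Each remaining group is a trapezoid of area at least $L/2$. Its interior meets $Q_S$ but not the boundary of $Q_S$, so it lies in $Q_S$. These trapezoids therefore have disjoint interiors, and there are at most $2A/L\le\varepsilon A$ of them. At most $4\rho A/L\le\varepsilon A/4$ triangles cross their legs. Altogether, at most $\varepsilon A$ triangles fail to lie inside them. So $\sigma_i$ is $\varepsilon$-thin, a contradiction.
\end{proof}

\section{Counting triangulations with few copies of a pattern}

We now count the two kinds of triangulation in Theorem~\ref{thm:dichotomy}. We keep $w$ and $\Delta$ fixed, and let $\Pi$ be a triangulation of $\Delta$.

\begin{lemma}\label{lem:thin}
If $b>\max_{v<w}\beta_v$, then there is an $\varepsilon>0$ such that every lattice polygon of sufficiently large area $A$ has at most $b^A$ $\varepsilon$-thin triangulations.
\end{lemma}

\begin{proof}
Given an $\varepsilon$-thin triangulation $\sigma$, discard any of its trapezoids that contains no triangle of $\sigma$. In each of the others, choose one triangle of $\sigma$ as an \emph{anchor}, and extend the triangles of $\sigma$ inside the trapezoid to a triangulation of the trapezoid. We record two things.

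First, we record the anchors and the triangles that lie inside no trapezoid, noting which are which. These have at most $6\varepsilon A$ vertices. We choose the vertices among at most $2A+2$ points, then a non-crossing set of diagonals on them, and then labels for its faces. This gives $\exp(O(\varepsilon\log(1/\varepsilon))A)$ possibilities.

Second, for each anchor in turn we record its triangulated trapezoid in normal position, with one triangle marked and matched vertex by vertex to the anchor. This determines the placement of the trapezoid. Choose $z<1$ with $\max_{v<w}\beta_v<z^{-2}<b$. By Lemma~\ref{lem:trap}, the sum of $z^{\text{size}}$ over all such marked trapezoids is at most a constant $C\ge1$. The recorded trapezoids have total size at most $2A$, so there are at most $C^{\varepsilon A}z^{-2A}$ possibilities.

These records determine $\sigma$. It consists of the triangles inside no trapezoid, together with those trapezoid triangles that overlap none of them. For small $\varepsilon$, the product of the two counts is at most $b^A$.
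\end{proof}

The other case is handled by Kesten's insertion argument~\cite{Kesten,Madras}.

\begin{lemma}\label{lem:insert}
For every $r$ there is a $\gamma>0$ with the following property. If $A$ is sufficiently large, at most $e^{-\gamma A}f(P)$ triangulations of $P$ have both at least $A/r$ pairwise disjoint $r$-sites and fewer than $\gamma A$ copies of $\Pi$.
\end{lemma}

\begin{proof}
The union of a site can be retriangulated to contain a copy of $\Pi$, because the edges of that copy do not cross the boundary of the union. The replacement is again a connected set of at most $r$ triangles.

Let $k$ be an integer with $k\ge\gamma A$, to be chosen below, and let $N=\lceil A/r\rceil$. For each triangulation $\sigma$ that we are counting, fix $N$ disjoint sites and a replacement for each. Replacing any $k$ of these sites gives a triangulation $\sigma'$ with at most $k+6|\Pi|rk$ copies of $\Pi$.

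From $\sigma'$ we can recover $\sigma$ and the $k$ sites by specifying:
\begin{itemize}
\item which copies were inserted, in at most $2^{k+6|\Pi|rk}$ ways;
\item for each of them, the connected set of at most $r$ triangles that replaced its site, in $O_r(1)$ ways;
\item for each site, its original triangles, in at most $c^{3r}$ ways.
\end{itemize}
So each $\sigma'$ arises at most $K^k$ times, where $K$ depends only on $r$ and $\Pi$. Take $k=\lfloor N/(2K)\rfloor$. Then $\binom Nk\ge(2K)^k$, so there are at most $2^{-k}f(P)$ possibilities for $\sigma$. Since $k=\Omega(A)$, any sufficiently small $\gamma$ works.
\end{proof}

\begin{theorem}\label{thm:few}
Let $w\ge2$, let $\Pi$ be a triangulation of $\Delta(w,M)$, and let $b>\max_{v<w}\beta_v$. There is a $\gamma>0$ such that every lattice polygon $P$ of sufficiently large area $A$ has at most
\[
b^A+e^{-\gamma A}f(P)
\]
triangulations with fewer than $\gamma A$ copies of $\Pi$.
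\end{theorem}

\begin{proof}
Take $\varepsilon$ from Lemma~\ref{lem:thin}, then $r$ from Theorem~\ref{thm:dichotomy}, and then $\gamma$ from Lemma~\ref{lem:insert}.
\end{proof}

\section{No strip is wide enough}

Theorem~\ref{thm:few} is useful only when $f(P)$ is much larger than $b^A$. To show that it is, we stack two strips and prove that they line up often enough for flips across their common boundary to raise the growth rate. This is the mechanism by which a recurrent random walk is pinned to a line~\cite{Fisher}.

Consider triangulated trapezoids in the strip $0\le y\le v$, and let $e=(1,0)$. Suppose a cut has upward direction $u=(s,1)$. Its \emph{right flank} consists of the triangles $\{p,p+u,p+e\}$, and its \emph{left flank} of the triangles $\{p,p-u,p-e\}$, where $p$ ranges over the lattice points in the relative interior of the cut.

A \emph{seam} is a cut, other than a leg, that is a union of edges and has both flanks in the triangulation. A \emph{block} is a triangulated trapezoid in normal position that contains the right flank of its left leg and the left flank of its right leg. A block is \emph{prime} if it has no seam. We concatenate blocks by translating and shearing each so that its left leg matches the previous right leg.

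\begin{lemma}\label{lem:factor}
Every block is a concatenation of primes in exactly one way.
\end{lemma}

\begin{proof}
Two seams could cross only at a lattice point $p$ in the relative interior of both. If their directions are $(s,1)$ and $(s',1)$ with $s<s'$, then the upward edge of the second at $p$ passes through the right flank of the first. So seams do not cross, and cutting a block along all of them yields primes.

Conversely, in a concatenation of primes, every junction is a seam. Any other seam would cross no junction. It would then lie in one prime together with its flanks, which is impossible.
\end{proof}

Let $F(z)$ be the sum of $z^{\text{size}}$ over the primes of width $v$.

\begin{lemma}\label{lem:gap}
If $\beta_v>\beta_{v'}$ for every $v'<v$, then $F(z_v)=1$ and the radius of convergence of $F$ exceeds $z_v$.
\end{lemma}

\begin{proof}
For $v=1$ the primes are two single triangles, $F(z)=2z$, and $z_1=1/2$. So let $v\ge2$.

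The triangle $\Delta(v,2v)$ contains the cut from $(v,0)$ to $(0,v)$ and both its flanks. Extend these to a triangulation of $\Delta(v,2v)$, and add its mirror image in the line $x=0$. The result $\Pi$ is unimodularly equivalent to a triangulation of $\Delta(v,4v)$.

In any copy of $\Pi$ inside our strip, the base is horizontal, since its lattice length exceeds $v$. The copy then spans the strip. By the mirror symmetry of $\Pi$, we may assume that the copy is obtained by a translation and a horizontal shear, possibly with a half-turn. These maps preserve seams. So a prime has no copy of $\Pi$.

Apply Theorem~\ref{thm:few} with $w=v$ and with $b<\beta_v$. By Lemma~\ref{lem:trap}, a trapezoid of large area $A$ carries at most $b^A+e^{-\gamma A}\beta_v^A$ primes. Thus $F$ converges beyond $z_v$.

Any triangulated rectangle of height $v$ becomes a block when we add a column of unit squares on each side, splitting each square along its diagonal of slope $-1$. So the generating function of all blocks has radius of convergence $z_v$. By Lemma~\ref{lem:factor}, this function is $\sum_{k\ge1}F(z)^k$. Since $F$ is continuous and increasing near $z_v$, we get $F(z_v)=1$.
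\end{proof}

\begin{theorem}\label{thm:strict}
For every $w\ge2$ there is a width whose growth rate exceeds $\max_{v<w}\beta_v$.
\end{theorem}

\begin{proof}
Let $v<w$ be the least width attaining the maximum. We show that $\beta_{2v}>\beta_v$.

By Lemma~\ref{lem:gap}, the weights $z_v^{\text{size}}$ form a probability distribution on primes, with finite variance of size. A half-turn followed by a return to normal position permutes the primes and exchanges the lengths $\ell_0$ and $\ell_1$ of their bases. So these lengths have the same mean.

Starting from the line $x=0$, concatenate independent random primes $X_1,X_2,\dots$ in the strip $v\le y\le2v$. Do the same with independent random primes $Y_1,Y_2,\dots$ in the strip $0\le y\le v$. After $k$ primes in each, the two right legs form a single cut of width $2v$ exactly when
\[
\sum_{j\le k}\Bigl(\ell_0(X_j)-\ell_1(Y_j),\;
(\ell_1-\ell_0)(X_j)-(\ell_1-\ell_0)(Y_j)\Bigr)=(0,0).
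\]
The left side is a random walk in $\Z^2$ with mean zero and finite variance, so it returns to the origin with probability one. Stopping at the first return produces a triangulated trapezoid of width $2v$. Let $H(z)$ be the sum of $z^{\text{size}}$ over the possible outcomes. Then $H(z_v)=1$.

None of these trapezoids has an edge crossing the line $y=v$. Let $E$ be a triangulation of $[0,1]\times[0,2v]$ that contains the edge from $(0,v+1)$ to $(1,v-1)$. This is its only edge crossing that line.

Any concatenation of copies of $E$ and first-return trapezoids can be decoded uniquely. Each edge crossing $y=v$ determines the position and shear of one copy of $E$. Each stretch between these copies factors uniquely into primes above and below the line, by Lemma~\ref{lem:factor}, and these factorizations determine the return times. Therefore
\[
T_{2v}(z)\ge\sum_{k\ge1}\bigl(H(z)+z^{4v}\bigr)^k .
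\]
By monotone convergence, $H(z)+z^{4v}>1$ for some $z<z_v$. So $T_{2v}$ diverges at this $z$, and Lemma~\ref{lem:trap} gives $\beta_{2v}>\beta_v$.
\end{proof}

\section{Patterns, regularity, and flip distance}

It remains to transfer lower bounds from strips to polygons.

\begin{lemma}\label{lem:wide}
Suppose $b<\beta_v$ for some $v$. Then every lattice polygon $P$ of sufficiently large lattice width has $f(P)\ge b^A$. Moreover, $A$ tends to infinity with the lattice width.
\end{lemma}

\begin{proof}
For a linear functional $\xi$, let $\|\xi\|$ be the length of the interval $\xi(P)$. This is a norm, and its minimum on nonzero integer functionals is the lattice width $W$. Let $\xi_1$ attain this minimum, and let $\xi_2$ have least norm among the functionals that complete $\xi_1$ to an integer basis.

Rounding a real number $t$ to the nearest integer shows that $\|\xi_2+t\xi_1\|\ge\|\xi_2\|-W/2\ge\|\xi_2\|/2$. So for $\xi=x_1\xi_1+x_2\xi_2$ we have $\|\xi\|\ge|x_2|\,\|\xi_2\|/2$, and then $|x_1|W\le3\|\xi\|$ by the triangle inequality. In the coordinates $\xi_1,\xi_2$, the polygon thus has Euclidean width at least $W/5$ in every direction. The inradius of a planar convex body is at least a third of its minimum width, so $P$ contains a disk of radius $W/15$.

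Choose $n$ with $f(v,n)>b^{vn}$, and tile the plane with $v\times n$ lattice rectangles, of diameter $d$ say. Shrink $P$ by the factor $1-15d/W$ about the center of the disk. Every tile that meets the shrunken polygon lies in $P$, so the tiles in $P$ cover a $1-O(d/W)$ fraction of its area. Triangulating these tiles independently and extending to $P$ gives the bound for large $W$.
\end{proof}

\begin{theorem}\label{thm:pattern}
For every pattern $\Pi$ there are constants $\gamma>0$ and $W$ such that, in every lattice polygon of lattice width at least $W$, all but an $e^{-\gamma A}$ fraction of the triangulations contain at least $\gamma A$ copies of $\Pi$.
\end{theorem}

\begin{proof}
Extend a translate of $\Pi$ to a triangulation of some $\Delta(w,M)$ with $w\ge2$. By Theorem~\ref{thm:strict} there are $b$, $b'$, and $v'$ with $\max_{v<w}\beta_v<b<b'<\beta_{v'}$. By Theorem~\ref{thm:few} and Lemma~\ref{lem:wide}, the exceptional fraction is at most $(b/b')^A+e^{-\gamma A}$. Decreasing $\gamma$ and increasing $W$ gives the result.
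\end{proof}

For narrow grids we use the values found by Orevkov~\cite{Orevkov}:
\[
\beta_2=\sqrt{(611+\sqrt{73})/36}=4.148\ldots,\qquad \beta_3=4.239\ldots.
\]

\begin{theorem}\label{thm:regular}
There are constants $\gamma>0$ and $W$ with the following property. Let $P$ be an $m\times n$ rectangle with $m,n\ge3$, or any lattice polygon of lattice width at least $W$. Then at most $e^{-\gamma A}f(P)$ triangulations of $P$ are regular. If $A$ is sufficiently large, all but $e^{-\gamma A}f(P)$ of its triangulations are at flip distance at least $\gamma A$ from every regular triangulation.
\end{theorem}

\begin{proof}
Let $\Pi$ be the pattern of Lemma~\ref{lem:obstruction}. We first show that, for large $A$, all but an $e^{-\Omega(A)}$ fraction of the triangulations have $\Omega(A)$ copies of $\Pi$. For polygons of large lattice width this is Theorem~\ref{thm:pattern}.

For rectangles, assume $3\le m\le n$. When $n$ is large,
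\[
f(1,n)\ge3.99^n,\qquad f(2,n)\ge4.14^{2n},\qquad f(3,n)\ge4.23^{3n}.
\]
Split the rectangle into strips of width three and at most one strip of width one or two. Since $4.23^3\cdot3.99>4.16^4$ and $4.23^3\cdot4.14^2>4.16^5$, we obtain $f(m,n)\ge4.16^{mn}$. Now extend $\Pi$ to a triangulation of $\Delta(3,9)$ and apply Theorem~\ref{thm:few} with $w=3$ and $b=4.15$.

A regular triangulation must omit a triangle from every copy of $\Pi$. Each triangle is used by at most $24$ copies, and a flip removes two triangles. So a triangulation with $\Omega(A)$ copies is at flip distance $\Omega(A)$ from every regular triangulation, and in particular it is not regular.

Only finitely many rectangles with $m,n\ge3$ remain. Each has a non-regular triangulation, containing the whirlpool, so we can decrease $\gamma$ to cover them as well.
\end{proof}

The exponent in Theorem~\ref{thm:regular} has the right order, because a regular triangulation always exists and $f(P)=e^{O(A)}$. Our proof gives no useful value for its constant, and estimating the growth rate of the regular triangulations remains open. We also do not know whether $\beta_v$ increases strictly at every step. If it does, Theorem~\ref{thm:few} yields a pattern theorem for long strips of each fixed width.

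\end{document}
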